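# Lifting supports: a short proof of fiberwise stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez proved a fiberwise building principle and a stratification criterion for tensor triangulated categories. He deduced that two categories over any Noetherian ring are stratified and have the telescope property: the derived category of permutation modules of a finite group, and the category of representations of a finite flat group scheme. We give a short proof of all these statements from the same results over fields. The main step is to lift supports of compact objects from a residue field to the base ring. For permutation modules this is done with a 2×2 matrix. We also prove that stratification always implies the telescope property. As a result, the Balmer spectrum over the base ring never has to be computed or shown to be Noetherian.

## 1. Introduction

Write $\langle x\rangle$ for the localizing tensor ideal generated by $x$. Tensor products are assumed to preserve coproducts. A *big tt-category* is a rigidly-compactly generated tensor triangulated category. A *geometric functor* is a coproduct-preserving tt-functor between big tt-categories. We prove the following three results, which are Theorems 1.1–1.3 of [Gom].

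**Theorem A.** Let $f_i\colon\mathcal T\to\mathcal T_i$ be a set of coproduct-preserving tt-functors between tt-categories with coproducts. Suppose each $f_i$ has a coproduct-preserving left or right adjoint $g_i$ with $g_i(f_ix\otimes t)\cong x\otimes g_it$, and that
$$\mathbb 1\in\Big\langle\coprod_i g_i\mathbb 1\Big\rangle.\tag{U}$$
Then $x\in\langle y\rangle$ if and only if $f_ix\in\langle f_iy\rangle$ for all $i$. In particular, $x=0$ if all $f_ix=0$.

**Theorem B.** Let $f_i\colon\mathcal T\to\mathcal T_i$ be geometric functors between big tt-categories with weakly Noetherian spectra, whose right adjoints satisfy (U). If every $\mathcal T_i$ is stratified and $\coprod_i\operatorname{Spc}(\mathcal T_i^c)\to\operatorname{Spc}(\mathcal T^c)$ is injective, then $\mathcal T$ is stratified.

**Theorem C.** Let $R$ be a commutative Noetherian ring. Let $\mathcal T$ be either the big derived category $\mathcal T(G;R)$ of permutation modules of a finite group $G$, or the category $\operatorname{Rep}(\mathbb G,R)$ of a finite flat group scheme $\mathbb G$. Then the Balmer–Favi support gives a bijection between localizing ideals of $\mathcal T$ and subsets of $\operatorname{Spc}(\mathcal T^c)$. Moreover, every smashing ideal of $\mathcal T$ is generated by compact objects.

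### Previous proofs

Theorems A and B are formal, and Theorem B also appears in [BHSZ]. Section 3 condenses the known arguments, and no novelty is claimed for it.

The substance is Theorem C. Over fields it is due to Balmer–Gallauer [BG] and Benson–Iyengar–Krause–Pevtsova [BIKP]. Like [Gom], we take these as inputs. The problem is to pass from fields to rings, and the existing proofs do so by first analyzing the spectrum over $R$.

For permutation modules, [Gom, §6] proves that the spectrum is Noetherian and is the disjoint union of the spectra of the fibers. That proof reduces to $p$-groups by separable descent and constructs modular fixed points over rings of characteristic $p$. It then uses the spectra of the lattice categories of all Weyl groups, and an induction on $|G|$ through the Balmer–Gallauer classification of points. Dubey–Gómez [DG] reprove the decomposition using Koszul objects built by tensor induction. Gómez–Miller [GM] identify the spectrum with Proj of a twisted cohomology ring, which they prove finitely generated.

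For group schemes, the theorem was first proved in [BBIKP]. That proof, the one in [Gom], and Lau's recent computation of the spectrum [Lau26] all use van der Kallen's work on finite generation of cohomology over a Noetherian base (see [vdK]).

### What is new

For $\mathfrak p\in\operatorname{Spec}R$, let $f_{\mathfrak p}\colon\mathcal T\to\mathcal T_{\mathfrak p}$ be base change to the residue field $k(\mathfrak p)$. We replace all the machinery just listed by two statements with direct proofs.

**Theorem 1 (supports lift).** In the setting of Theorem C, for each compact $c\in\mathcal T_{\mathfrak p}$ there is a compact $x\in\mathcal T$ with $\operatorname{supp}(f_{\mathfrak p}x)=\operatorname{supp}(c)$.

**Theorem 2.** In any stratified big tt-category, every smashing ideal is generated by compact objects.

Theorem 1 supplies both topological hypotheses of Theorem B at once. For permutation modules its proof uses no group theory. For group schemes it uses a classical Bockstein argument, and no finiteness of cohomology over $R$.

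The versions of Theorem 2 known to me assume that the spectrum is Noetherian [Ste, Theorem 7.15] or generically Noetherian [BHS, Theorem 9.11]. We need only the weakly Noetherian condition that is part of the definition of stratification.

We also verify (U) for both categories by a single Noetherian induction.

The cited papers obtain further information, such as Noetherianity and cohomological descriptions of the spectrum. That information is not part of Theorems A–C, and we neither use nor reprove it.

## 2. Quoted results

### Standard tt-geometry

Let $\mathcal T$ be a big tt-category and $X=\operatorname{Spc}(\mathcal T^c)$. For compact $c$ put $\operatorname{supp}c=\{P\in X:c\notin P\}$. The following facts are in [Bal05], [BF], [HPS] and [BHS, §§1–3].

**(T1)** The *patch topology* on $X$, generated by the sets $\operatorname{supp}c$ and their complements, is compact Hausdorff. In the usual topology, the closure of a point is
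$$\overline{\{P\}}=\{Q:Q\subseteq P\}=\bigcap_{c\notin P}\operatorname{supp}c .$$
We have $\operatorname{supp}(c\otimes c')=\operatorname{supp}c\cap\operatorname{supp}c'$. So a patch-closed set that misses $\overline{\{P\}}$ misses $\operatorname{supp}c$ for some $c\notin P$.

**(T2)** A *Thomason set* $Y$ is a union of supports of compact objects. It has a triangle $e_Y\to\mathbb 1\to u_Y$ with $e_Y\otimes u_Y=0$, where $\langle e_Y\rangle$ is generated by the compact objects supported in $Y$. A difference $W=Y\setminus Y'$ of Thomason sets is called *weakly visible*. The object $\kappa_W=e_Y\otimes u_{Y'}$ depends only on $W$ and is zero exactly when $W=\varnothing$. Also $\kappa_W\otimes\kappa_{W'}\cong\kappa_{W\cap W'}$.

**(T3)** A geometric functor $f$ has a coproduct-preserving right adjoint satisfying the projection formula. The induced map $\varphi$ on spectra satisfies $\varphi^{-1}(\operatorname{supp}c)=\operatorname{supp}(fc)$ and $f\kappa_W\cong\kappa_{\varphi^{-1}W}$.

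**(T4)** The smashing ideals are the ideals $\langle e\rangle$ coming from triangles $e\to\mathbb 1\to u$ with $e\otimes u=0$. The localization $\mathcal T\to u\otimes\mathcal T$ is a geometric functor of big tt-categories. For $Q\in X$, the set $V=\{P:P\supseteq Q\}$ has Thomason complement, and the compact part of $\kappa_V\otimes\mathcal T$ is the idempotent completion of $\mathcal T^c/Q$. In that compact part, a tensor product of two nonzero objects is nonzero.

**(T5)** The space $X$ is *weakly Noetherian* if all its points are weakly visible. One then sets $\operatorname{Supp}x=\{P:\kappa_P\otimes x\ne0\}$. For $W$ weakly visible and $c$ compact,
$$\operatorname{Supp}(\kappa_W\otimes c\otimes x)=W\cap\operatorname{supp}c\cap\operatorname{Supp}x.$$

The category $\mathcal T$ is *stratified* if $X$ is weakly Noetherian and $\operatorname{Supp}$ is a bijection from localizing ideals to subsets of $X$. For weakly Noetherian $X$ this is equivalent to
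$$\operatorname{Supp}x\subseteq\operatorname{Supp}y\ \Longrightarrow\ x\in\langle y\rangle.\tag{S}$$
Indeed, stratification gives (S) by comparing $\langle x\oplus y\rangle$ with $\langle y\rangle$. Conversely, each localizing ideal contains an object with the same support as the ideal, so under (S) the ideal is determined by its support. Every subset is the support of a coproduct of objects $\kappa_P$.

### The field cases

Let $k$ be a field.

**(F1)** $\mathcal T(G;k)$ is stratified [BG].

**(F2)** $\operatorname{Rep}(\mathbb G,k)\simeq\mathbf K(\operatorname{Inj}\mathbb G)$ is stratified. Its spectrum is the homogeneous spectrum of the finitely generated algebra $H^*(\mathbb G,k)$, with $\operatorname{supp}\operatorname{cone}(\zeta)=V(\zeta)$. See [FS], [BIKP, Corollary 10.6] and [BHS, Theorem D].

In characteristic zero both statements are elementary. The group algebra is semisimple by the theorems of Maschke and Cartier, and the category is its derived category. Every nonzero object has a shifted simple module $M$ as a summand, and $\mathbb 1$ is a summand of $M\otimes M^*$. So the spectrum is a point and there are exactly two localizing ideals.

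## 3. The formal statements

*Proof of Theorem A.* The preimage of $\langle f_iy\rangle$ under $f_i$ is a localizing ideal containing $y$. This gives one implication.

Conversely, suppose $f_ix\in\langle f_iy\rangle$ for all $i$. As a localizing subcategory, $\langle f_iy\rangle$ is generated by the objects $f_iy\otimes t$. The exact, coproduct-preserving functor $g_i$ sends these to $y\otimes g_it\in\langle y\rangle$. Hence $x\otimes g_i\mathbb 1\cong g_if_ix\in\langle y\rangle$. The localizing ideal $\{z:x\otimes z\in\langle y\rangle\}$ therefore contains every $g_i\mathbb 1$, and by (U) it contains $\mathbb 1$. ∎

*Proof of Theorem B.* Let $\varphi_i$ be the map on spectra induced by $f_i$, and let $P=\varphi_i(Q)$. By injectivity and (T3), $f_i\kappa_P\cong\kappa_Q$ and $f_j\kappa_P=0$ for $j\neq i$. By Theorem A, $\kappa_P\otimes x=0$ if and only if $\kappa_Q\otimes f_ix=0$. Thus $\operatorname{Supp}(f_ix)=\varphi_i^{-1}(\operatorname{Supp}x)$.

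So $\operatorname{Supp}x\subseteq\operatorname{Supp}y$ implies $f_ix\in\langle f_iy\rangle$ for all $i$, and then $x\in\langle y\rangle$ by Theorem A. This is (S). ∎

## 4. The fibers generate the unit

In Sections 4–6, $\mathcal T$ is as in Theorem C, and $g_{\mathfrak p}$ is the right adjoint of $f_{\mathfrak p}$.

The two categories have a common form. There is an $R$-algebra $\Lambda$ that is finitely generated projective over $R$. Call a $\Lambda$-module a *lattice* if it is finitely generated projective over $R$. Then $\mathcal T=\operatorname{Ind}(\mathcal C)$, where $\mathcal C$ is a thick subcategory of the derived ∞-category $\mathbf D(\Lambda)$ whose objects are represented by bounded complexes of lattices. The unit is a lattice $U$, and $f_{\mathfrak p}$ is the Ind-extension of $k(\mathfrak p)\otimes_R-$.

* For $\operatorname{Rep}(\mathbb G,R)$, take the group algebra $\Lambda=R\mathbb G$ and $U=R$. Here $\mathcal C$ is by definition the bounded derived category of lattices. It embeds fully faithfully in $\mathbf D(\Lambda)$ [BBIKP, §2].

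* For $\mathcal T(G;R)$, put $E=\bigoplus_{H\le G}R[G/H]$ and $\Lambda=\operatorname{End}_{RG}(E)^{\mathrm{op}}$. By definition, $\mathcal T(G;R)$ is the localizing subcategory generated by $E$ in the homotopy category of permutation modules. The functor $\operatorname{Hom}_{RG}(E,-)$ identifies it with $\mathbf D(\Lambda)$. So $\mathcal C$ consists of the perfect complexes, and $U=\operatorname{Hom}_{RG}(E,R)$.

In the second case, compatibility with base change comes from the following fact, valid over any commutative ring.

**(M)** Homomorphisms between finitely generated permutation modules are the matrices whose entries are constant on the $G$-orbits of pairs of basis elements.

**Proposition 3.** The family $(f_{\mathfrak p})$ satisfies (U).

*Proof.* For an $R$-module $M$, let $j(M)\in\operatorname{Ind}(\mathcal C)$ represent the functor $c\mapsto\operatorname{Map}_{\mathbf D(\Lambda)}(c,M\otimes_RU)$ on $\mathcal C$. Then $j(R)=\mathbb 1$. For $k=k(\mathfrak p)$ we have $j(k)\simeq g_{\mathfrak p}\mathbb 1$, because
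$$\operatorname{Map}(c,g_{\mathfrak p}\mathbb 1)\simeq\operatorname{Map}_{\mathbf D(k\otimes\Lambda)}(k\otimes c,k\otimes U)\simeq\operatorname{Map}_{\mathbf D(\Lambda)}(c,k\otimes U).$$
The functor $j$ sends short exact sequences to triangles, since $U$ is flat over $R$. It preserves filtered colimits, since each $c$ has a bounded above resolution by finitely generated projective $\Lambda$-modules.

Let $\mathcal M$ be the class of modules $M$ with $j(M)\in\langle\coprod_{\mathfrak p}g_{\mathfrak p}\mathbb 1\rangle$. It contains every $k(\mathfrak p)$ and satisfies two-out-of-three for short exact sequences. It is closed under filtered colimits, as localizing subcategories are closed under all colimits.

Suppose $\mathfrak p$ is maximal among primes with $R/\mathfrak p\notin\mathcal M$. Every finitely generated submodule of $k(\mathfrak p)/(R/\mathfrak p)$ has a finite filtration with quotients $R/\mathfrak q$ for primes $\mathfrak q\supsetneq\mathfrak p$. Hence $k(\mathfrak p)/(R/\mathfrak p)\in\mathcal M$, and so $R/\mathfrak p\in\mathcal M$, a contradiction. Thus every $R/\mathfrak p$ lies in $\mathcal M$, and a prime filtration gives $R\in\mathcal M$. ∎

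For the trivial group, this is Neeman's result that the residue fields generate $\mathbf D(R)$ [Nee].

*Remark.* One cannot replace $j$ by the coproduct-preserving inflation functor $\mathbf D(R)\to\operatorname{Rep}(\mathbb G,R)$, as is done in [Gom, Proposition 5.4]. Take $R=\mathbb Z/8$ and $\mathbb G=C_2$, with the generator acting by $3$ on a rank one lattice $L$. The complex $R\xrightarrow{2}R\xrightarrow{4}R\xrightarrow{2}\cdots$ shows that $\operatorname{Hom}(L,\mathbb 1[n])=0$ for $n>0$. A free resolution of $\mathbb F_2$ then gives $\operatorname{Hom}(L,\operatorname{Infl}(\mathbb F_2)[1])=0$. But $\operatorname{Hom}(L,g_{(2)}\mathbb 1[1])=H^1(C_2,\mathbb F_2)\neq0$. Proposition 3 therefore also repairs that step.

## 5. Proof of Theorem 1

Fix $\mathfrak p$ and put $k=k(\mathfrak p)$.

### Permutation modules

In this subsection, a *complex over $A$* is a bounded cochain complex of finitely generated permutation $AG$-modules. Write $c\sim c'$ if $c$ and $c'$ generate the same thick subcategory of the homotopy category. This relation is preserved by base change and implies equality of supports.

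**Lemma 4.** Let $s$ be a non-zero-divisor in a commutative ring $A$. For every complex $c$ over $A/s$ there is a complex $x$ over $A$ with $x/sx\sim c$.

*Proof.* By (M), we can lift the terms of $c$ to a graded permutation module $C$ over $A$, and the differential to an equivariant map $d$ of degree one. Then $d^2=sh$ for a unique equivariant map $h$ of degree two. Cancelling $s$ in $d\,d^2=d^2d$ gives $dh=hd$. Put
$$x^n=C^n\oplus C^{n+1},\qquad D=\begin{pmatrix}d&s\\-h&-d\end{pmatrix}.$$
The identities $d^2=sh$ and $dh=hd$ say that $D^2=0$.

Modulo $s$, the complex $x$ is a shift of the cone of the chain map $\bar h\colon c\to c[2]$. So $x/sx$ lies in the thick subcategory generated by $c$. Conversely, by the octahedral axiom, the thick subcategory generated by $x/sx$ contains $\operatorname{cone}(\bar h^N)$ for all $N\geq1$. Since $c$ is bounded, $\bar h^N=0$ for large $N$. This cone is then $c[1]\oplus c[2N]$. ∎

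The map $\bar h$ is Eisenbud's operator [Eis]. The idea of lifting the cone of an obstruction also occurs in deformation theory [LV].

*Proof of Theorem 1 for $\mathcal T(G;R)$.* The compact object $c$ is a summand of a complex over $k$, and the cone of the complementary idempotent is $c\oplus c[1]$. So we may assume that $c$ is a complex over $k$. Multiplying a differential by a unit does not change the isomorphism class of a complex. So we may also assume that the finitely many matrix entries of its differential lie in $R/\mathfrak p$.

Lifting these entries to $R$ defines a ring map $S=\mathbb Z[t_1,\dots,t_n]\to R$. Let $\mathfrak q$ be the preimage of $\mathfrak p$. Then $c=k\otimes_{k(\mathfrak q)}c_0$ for a complex $c_0$ over the subfield $k(\mathfrak q)\subseteq k$.

The local ring $S_{\mathfrak q}$ is regular, so $k(\mathfrak q)=S_{\mathfrak q}/(s_1,\dots,s_r)$ for a regular sequence $s_1,\dots,s_r$. Applying Lemma 4 to $s_r,\dots,s_1$ in turn gives a complex $y$ over $S_{\mathfrak q}$ with $k(\mathfrak q)\otimes y\sim c_0$. After multiplying its differential by an element of $S\setminus\mathfrak q$, we may regard $y$ as a complex over the subring $S\subseteq S_{\mathfrak q}$. Then $x=R\otimes_Sy$ satisfies $f_{\mathfrak p}x\sim c$. ∎

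### Group schemes

Lifting powers of cohomology classes goes back to Benson–Habegger [BH], and is used in [Lau23] and [BBIKP]. We only need to lift to a Koszul complex, not to $R$ itself, and this needs no finiteness theorem over $R$.

*Proof of Theorem 1 for $\operatorname{Rep}(\mathbb G,R)$.* The empty set and the whole spectrum are realized by $x=0$ and $x=\mathbb 1$. This settles characteristic zero, so let $\operatorname{char}k=\ell>0$.

Put $H=H^*(\mathbb G_k,k)$. By (F2), every other closed set is a finite intersection of sets $V(\zeta)$, with $\zeta\in H$ homogeneous of positive even degree. Using tensor products, it suffices to realize one such $V(\zeta)$.

For $M\in\mathbf D^b(\operatorname{Mod}R)$, given the trivial action, write $H^*(M)=\operatorname{Ext}^*_\Lambda(R,M)$. This is the cohomology of $B\otimes_RM$, where $B$ is the cobar dg algebra of $\mathbb G$, whose terms are finitely generated projective over $R$. In particular, $H^*(-)$ commutes with localization, and $H^*(k)=H$. Let $A=R_{\mathfrak p}$, with maximal ideal $\mathfrak m$. Let $K$ be the Koszul dg algebra over $R$ on a finite generating set of $\mathfrak p$. With the trivial action, $K$ is a compact object of $\mathcal T$.

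*Step 1: for each $N\geq1$, some power of $\zeta$ lifts to $H^*(A/\mathfrak m^N)$.* For $n\geq1$, the connecting map
$$\delta\colon H^*(A/\mathfrak m^n)\longrightarrow H^{*+1}(\mathfrak m^n/\mathfrak m^{n+1})=H^{*+1}\otimes_k\mathfrak m^n/\mathfrak m^{n+1}$$
is a derivation, by the Leibniz rule in $B\otimes A/\mathfrak m^{n+1}$. Its source acts on its target through the graded-commutative ring $H$. For $w$ of even degree we therefore have $\delta(w^\ell)=\ell\,w^{\ell-1}\delta(w)=0$. So $w^\ell$ lifts to $H^*(A/\mathfrak m^{n+1})$, and the claim follows by induction.

*Step 2: lifting to $K$.* The complex $K_{\mathfrak p}$ has finite length cohomology modules. Its minimal injective resolution over $A$ therefore consists of $\mathfrak m$-power torsion modules. The image of the cycle $1$ in this resolution is killed by some $\mathfrak m^N$. This gives a morphism $A/\mathfrak m^N\to K_{\mathfrak p}$ in $\mathbf D(A)$. Its composite with the augmentation $K_{\mathfrak p}\to k$ is a map of modules sending $1$ to $1$, so it is the projection.

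By Step 1, some power $\zeta^n$, say of degree $2m$, lifts to $H^*(K_{\mathfrak p})=H^*(K)_{\mathfrak p}$. Clearing a denominator gives a morphism $z\colon\mathbb 1\to K[2m]$ in $\mathcal T^c$ whose image in $H$ is $\lambda\zeta^n$, with $\lambda\in k^\times$.

*Step 3: the object.* Let $x$ be the cone of multiplication by $z$, that is, of
$$\mu\colon K\xrightarrow{z\otimes1}K[2m]\otimes K\longrightarrow K[2m].$$
The object $f_{\mathfrak p}K$ is an exterior algebra with zero differential, hence a nonzero finite sum of shifts of $\mathbb 1$. The component of $f_{\mathfrak p}z$ in exterior degree zero is $\lambda\zeta^n$. Thus
$$f_{\mathfrak p}\mu=\lambda\zeta^n\cdot\mathrm{id}+\nu,$$
where $\nu$ strictly raises exterior degree. In the graded endomorphism ring of $f_{\mathfrak p}K$, the first summand is central and the second is nilpotent. So, for any prime $Q$ of $\mathcal T_{\mathfrak p}^c$, the map $f_{\mathfrak p}\mu$ is invertible in $\mathcal T_{\mathfrak p}^c/Q$ exactly when $\zeta$ is. Hence $\operatorname{supp}(f_{\mathfrak p}x)=V(\zeta)$. ∎

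## 6. Stratification

Put $X=\operatorname{Spc}(\mathcal T^c)$ and $X_{\mathfrak p}=\operatorname{Spc}(\mathcal T_{\mathfrak p}^c)$. Let $\varphi\colon\coprod_{\mathfrak p}X_{\mathfrak p}\to X$ be the map induced by base change.

**Proposition 5.** The map $\varphi$ is bijective, and $X$ is weakly Noetherian.

*Proof.* For $r\in R$, let $Y_r$ be the support of the cone of $r\colon\mathbb 1\to\mathbb 1$. Its preimage in $X_{\mathfrak q}$ is everything if $r\in\mathfrak q$, and is empty otherwise. For $\mathfrak p=(r_1,\dots,r_n)$, the weakly visible set
$$F_{\mathfrak p}=(Y_{r_1}\cap\dots\cap Y_{r_n})\setminus\bigcup_{r\notin\mathfrak p}Y_r$$
therefore satisfies $\varphi^{-1}(F_{\mathfrak p})=X_{\mathfrak p}$.

Let $Q\in X_{\mathfrak p}$. By (F1) or (F2), $\{Q\}$ is a difference of two Thomason subsets of $X_{\mathfrak p}$. By Theorem 1, both are preimages of Thomason subsets of $X$. Intersecting the difference of the latter with $F_{\mathfrak p}$ gives a weakly visible set $W_Q\subseteq X$ with
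$$\varphi^{-1}(W_Q)=\{Q\}.$$
In particular, $\varphi$ is injective.

Now let $P\in X$. The set $\mathfrak p=\{r:P\in Y_r\}$ is a prime ideal of $R$ (this is Balmer's comparison map [Bal10]), and $P\in F_{\mathfrak p}$. For compact objects $a\notin P$ and $b\in P$, the weakly visible set $W=(F_{\mathfrak p}\cap\operatorname{supp}a)\setminus\operatorname{supp}b$ contains $P$, so $\kappa_W\neq0$. By Proposition 3 and Theorem A, some base change of $\kappa_W$ is nonzero. By (T3), the set
$$\varphi^{-1}(W)=\operatorname{supp}(f_{\mathfrak p}a)\setminus\operatorname{supp}(f_{\mathfrak p}b)\subseteq X_{\mathfrak p}$$
is therefore nonempty. As $a$ and $b$ vary, these patch-closed sets form a family closed under finite intersections. By compactness they have a common point $Q$. The prime $\varphi(Q)$ contains every $b\in P$ and no $a\notin P$, so $\varphi(Q)=P$.

Thus $\varphi$ is bijective. It follows that $W_Q=\{\varphi(Q)\}$, so every point of $X$ is weakly visible. ∎

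Propositions 3 and 5, together with (F1) and (F2), are exactly the hypotheses of Theorem B. **Hence $\mathcal T$ is stratified.** The remaining assertion of Theorem C is a special case of Theorem 2.

## 7. Proof of Theorem 2

As in the Noetherian arguments of [Nee], [Ste] and [BHS], we show that a failure of specialization closure would split a compact object in a local category. Compactness of the patch topology takes the place of the chain condition.

Let $\mathcal T$ be any stratified big tt-category, with spectrum $X$. Let $e\to\mathbb 1\to u$ be the triangle of a smashing ideal, and put $Z=\operatorname{Supp}u$.

If $P\in Z$, then $\kappa_P\in\langle u\rangle$ by (S), so $\kappa_P\otimes e=0$. If $P\notin Z$, then $\kappa_P\otimes e\cong\kappa_P\ne0$. Thus $\operatorname{Supp}e=X\setminus Z$. It suffices to show that this set is Thomason. Stratification then gives $\langle e\rangle=\langle e_{X\setminus Z}\rangle$, which is generated by compact objects.

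Let $\psi$ be the map on spectra induced by $\mathcal T\to u\otimes\mathcal T$. By (T3), $u\otimes\kappa_P\cong\kappa_{\psi^{-1}(P)}$, so $Z$ is the image of $\psi$. Since $\psi$ is patch-continuous, $Z$ is patch-closed. By (T1), it is now enough to prove that
$$P\notin Z\ \Longrightarrow\ \overline{\{P\}}\cap Z=\varnothing .$$
Suppose instead that $P\notin Z$ and $\overline{\{P\}}\cap Z\neq\varnothing$.

*Isolating a point.* The set $\overline{\{P\}}\cap Z$ is patch-closed, as is the set of primes containing any given prime. By compactness, every chain in $\overline{\{P\}}\cap Z$ has an upper bound in that set. By Zorn's lemma it has an inclusion-maximal element $Q$. Put $V=\{P':P'\supseteq Q\}$. Then
$$P\in V,\qquad P\neq Q,\qquad\overline{\{P\}}\cap Z\cap V=\{Q\}.$$

Write $\{Q\}=Y\setminus Y'$ with $Y,Y'$ Thomason, and choose a compact $a$ with $Q\in\operatorname{supp}a\subseteq Y$. The set $Y'$ is closed under specialization and omits $Q$, so it misses $V$. Hence
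$$\operatorname{supp}a\cap V=\{Q\}.$$
It follows that $(Z\cap V)\setminus\{Q\}=(Z\cap V)\setminus\operatorname{supp}a$ is patch-closed. It misses $\overline{\{P\}}$, so (T1) gives a compact $c$ with
$$P\in\operatorname{supp}c,\qquad\operatorname{supp}c\cap Z\cap V=\{Q\}.$$

*Splitting it off.* Put $t=\kappa_V\otimes c$, a compact object of $\kappa_V\otimes\mathcal T$. Let $e_a\to\mathbb 1\to u_a$ be the triangle of $\operatorname{supp}a$, and consider the composite
$$e_a\otimes t\longrightarrow t\longrightarrow u\otimes t .$$
By (T5), its source and target both have support $\{Q\}$. Both arrows become invertible after tensoring with $\kappa_Q$, because $\kappa_Q\otimes u_a=0$ and $\kappa_Q\otimes e=0$. So the cone of the composite has empty support, and the composite is an isomorphism.

The first arrow therefore splits. Its cone $u_a\otimes t$ is a summand of $t$, hence compact in $\kappa_V\otimes\mathcal T$. It is nonzero, since its support contains $P$. The compact object $\kappa_V\otimes a$ of this category is also nonzero, since its support contains $Q$. But the tensor product of these two objects vanishes, because $u_a\otimes a=0$. This contradicts (T4).

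This proves Theorem 2 and completes the proof of Theorem C. ∎

## References

[Bal05] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005).

[Bal10] P. Balmer, *Spectra, spectra, spectra*, Algebr. Geom. Topol. 10 (2010).

[BBIKP] T. Barthel, D. Benson, S. Iyengar, H. Krause, J. Pevtsova, *Lattices over finite group schemes and stratification*, Compositio Math.; arXiv:2307.16271.

[BF] P. Balmer, G. Favi, *Generalized tensor idempotents and the telescope conjecture*, Proc. Lond. Math. Soc. 102 (2011).

[BG] P. Balmer, M. Gallauer, *The geometry of permutation modules*, Invent. Math. (2025); see also arXiv:2210.08311 and arXiv:2307.04398.

[BH] D. Benson, N. Habegger, *Varieties for modules and a problem of Steenrod*, J. Pure Appl. Algebra 44 (1987).

[BHS] T. Barthel, D. Heard, B. Sanders, *Stratification in tensor triangular geometry with applications to spectral Mackey functors*, Camb. J. Math. 11 (2023).

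[BHSZ] T. Barthel, D. Heard, B. Sanders, C. Zou, *Homological stratification and descent*, arXiv:2412.13956.

[BIKP] D. Benson, S. Iyengar, H. Krause, J. Pevtsova, *Stratification for module categories of finite group schemes*, J. Amer. Math. Soc. 31 (2018).

[DG] U. V. Dubey, J. O. Gómez, *The Balmer spectrum of integral permutation modules*, arXiv:2507.05892.

[Eis] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[FS] E. Friedlander, A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).

[GM] J. O. Gómez, S. K. Miller, *Integral permutation twisted cohomology: one auspicious twist is all you need*, arXiv:2610.40602.

[Gom] J. O. Gómez, *Fiberwise building and stratification in tensor triangular geometry*, arXiv:2501.12711.

[HPS] M. Hovey, J. Palmieri, N. Strickland, *Axiomatic stable homotopy theory*, Mem. Amer. Math. Soc. 128 (1997), no. 610.

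[Lau23] E. Lau, *The Balmer spectrum of certain Deligne–Mumford stacks*, Compositio Math. 159 (2023).

[Lau26] E. Lau, *Perfect complexes on finite flat affine groupoids*, arXiv:2602.19269.

[LV] W. Lowen, M. Van den Bergh, *On compact generation of deformed schemes*, Adv. Math. 244 (2013).

[Nee] A. Neeman, *The chromatic tower for D(R)*, Topology 31 (1992).

[Ste] G. Stevenson, *Support theory via actions of tensor triangulated categories*, J. Reine Angew. Math. 681 (2013).

[vdK] W. van der Kallen, *A Friedlander–Suslin theorem over a noetherian base ring*, Transform. Groups (2023).
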